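\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}[lemma]{Claim}
\newtheorem{definition}{Definition}
\newcommand{\diam}{{\rm diam}}

\begin{document}

\title{Covering Doubling Metrics by Few Trees, Greedily}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A {\em tree cover} approximates a metric space by several trees, each distance being nearly preserved in at least one of them. Bartal, Fandina and Neiman \cite{BFN19} proved that in a metric with doubling constant $\lambda$, distortion $1+\epsilon$ can be achieved with $\lambda^{O(\log(1/\epsilon))}$ trees and no Steiner points.

We give a simpler proof of this theorem. Scan the pairs from shortest to longest, and whenever a pair is not yet preserved, add a star around it to any forest whose nearby components are small. The analysis consists of the triangle inequality and one application of the pigeonhole principle. It needs no nets, no hierarchical partitions and no induction over scales.
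\end{abstract}

\section{Introduction}

Many questions about distances, such as routing a message or reporting a short path, are easy in a tree. One tree may be a very poor approximation of a metric, even for a cycle \cite{RR98}, so it is natural to allow a few trees and let each pair of points use the best of them.

\begin{definition}[Tree cover]
Let $(X,d)$ be a finite metric space. Edge-weighted trees $T_1,\dots,T_k$, whose vertex sets contain $X$, form a {\em tree cover} of size $k$ and distortion $\alpha$ if for all $x,y\in X$,
\[
d(x,y)\le\min_j d_{T_j}(x,y)\le\alpha\cdot d(x,y).
\]
Tree vertices outside $X$ are called {\em Steiner points}.
\end{definition}

Write $B(x,r)=\{y\in X: d(x,y)\le r\}$. The {\em doubling constant} of $X$ is the least $\lambda$ such that each ball lies in a union of $\lambda$ balls of half its radius. Logarithms are to base 2. We assume that $n=|X|\ge2$, and thus $\lambda\ge 2$.

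\subsection{Tree Covers for Doubling Metrics}

The dumbbell theorem of Arya et al.\ \cite{ADMSS95} gives covers of constant size and distortion $1+\epsilon$ in Euclidean space of fixed dimension. Bartal, Fandina and Neiman \cite{BFN19} extended it to doubling metrics, with a much simpler proof and without Steiner points. Their paper also treats planar metrics, larger distortion and Ramsey covers. Our subject is this extension, which is Theorem 3 of the arXiv version.

Later constructions obtain covers of doubling metrics with further properties: robustness \cite{KLMS22}, trees that are ultrametrics \cite{FL22}, fast updates \cite{LL24}, light or spanning trees \cite{CCLST25}, and constant degree \cite{LLS26}. Like \cite{BFN19}, they work level by level with a hierarchy of nets or partitions, and they add to it the structure needed for these properties. For the basic theorem, the simplest earlier proof that we know of is that of \cite{BFN19}.

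\subsubsection{Our results}

We show that a greedy algorithm yields the theorem of \cite{BFN19} in full (Theorem~\ref{thm:main}). For every $0<\epsilon<1$ it finds, deterministically and in polynomial time, a cover with distortion $1+\epsilon$ and $\lambda^{O(\log(2/\epsilon))}$ trees.\footnote{We write $\log(2/\epsilon)$ for the customary $\log(1/\epsilon)$ only so that the exponent does not vanish as $\epsilon\to1$.} The trees have vertex set $X$, and the weight of each edge is the distance between its endpoints. The algorithm does not need to know $\lambda$, and the proof relies on no outside result.

For constant $\lambda$, a closer count shows that the construction of \cite{BFN19} has $O(\epsilon^{-\log\lambda}\log(2/\epsilon))$ trees (see \cite{LLS26}). Adding one rule to the greedy algorithm recovers this bound as well (Theorem~\ref{thm:sharp}).

\subsection{Overview of Techniques}

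{\bf The earlier proof.} The basic operation of \cite{BFN19} is to join a center, by a star, to the components of a forest that lie around it. If these components are tiny compared with the star, then distances from the center are almost exact. Most of the work goes into a schedule of stars, fixed in advance, under which this is always the case. One builds nested nets, splits each net into well-separated classes consistently across the levels, and splits the levels into residue classes. One then verifies that centers are not absorbed too early, that no point is claimed by two centers, that diameters stay bounded (by induction on the level), and that no cycle is closed.

\medskip\noindent
{\bf The greedy proof.} We keep the star and discard the schedule. A star is placed in any forest where the surrounding components happen to be small, and a new forest is opened if there is none. Thus the smallness of components is tested by the algorithm and needs no proof. What remains is to count the forests. A forest is unusable only if it has already received a star nearby, of roughly the same scale. Among too many such stars two would be nearly identical, and the algorithm would have skipped the second.

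\subsection{Related Work}

The star operation and its error estimate (Claim~\ref{claim:star}) are adapted from \cite[Section 3]{BFN19}, as is the grouping of scales by residues in Section~\ref{sec:sharp}. Scanning pairs by length and skipping those already preserved is the rule of the greedy spanner of Alth\"ofer et al.\ \cite{ADDJS93}. Packing arguments for greedily chosen pairs are familiar from the study of that spanner \cite{Smi09}, and from the greedy well-separated pair decomposition of Gao and Zhou \cite{GZ09}. Opening a forest only when no existing one fits is the usual rule of greedy coloring. Our contribution is to apply these rules to the current components of the forests, which makes the hierarchy unnecessary.

\subsection{Organization}

Section~\ref{sec:greedy} contains the whole proof of the theorem. Section~\ref{sec:sharp} sharpens the exponent, and Section~\ref{sec:open} lists two questions.

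\section{Greedy $(1+\epsilon)$-Distortion Tree Covers}\label{sec:greedy}

Fix $0<\epsilon<1$ and let $\delta=\epsilon/6$. All our forests have vertex set $X$, and an edge $xy$ has weight $d(x,y)$. So the path distance $d_F$ of a forest $F$, taken to be infinite between different components, satisfies $d_F\ge d$. Diameters of components are measured in $d_F$. A pair $x,y$ is {\em served} if $d_F(x,y)\le(1+\epsilon)\cdot d(x,y)$ in one of the current forests $F$.

\medskip\noindent
{\bf Construction.} Start with an empty list of forests, and scan the pairs $u\neq v$ in nondecreasing order of $r=d(u,v)$. If the pair is served, skip it. Otherwise perform the following {\em step} $(u,r)$.
\begin{enumerate}
\item Choose a forest $F$ of the list in which every component meeting $B(u,3r)$ has diameter at most $\delta r$. If there is none, append a new forest $F$ with no edges.
\item For each $y\in B(u,3r)$ in turn, add the edge $uy$ to $F$, unless $y$ is already connected to $u$.
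\end{enumerate}
An added edge joins two different components, so $F$ remains a forest. Edges are never removed, so a served pair remains served.

\begin{claim}\label{claim:star}
Immediately after a step $(u,r)$ in a forest $F$:
\begin{enumerate}
\item[a.] Every $y$ in the component of $u$ has $d_F(u,y)\le4r$.
\item[b.] Every pair $x,y$ with $d(u,x)\le\delta r$ and $r\le d(x,y)\le2r$ is served. This includes the pair that caused the step.
\end{enumerate}
\end{claim}
\begin{proof}
The component of $u$ is now the union of the old components that meet $B(u,3r)$. Let $y$ be one of its points. The old component of $y$ contains a point $z\in B(u,3r)$ that equals $u$ or is now adjacent to $u$, and $d(z,y)\le d_F(z,y)\le\delta r$. Hence
\[
d_F(u,y)\le d(u,z)+\delta r\le\min\{4r,\ d(u,y)+2\delta r\},
\]
which gives (a). In (b), both $x$ and $y$ lie in $B(u,3r)$, so
\[
d_F(x,y)\le d(u,x)+d(u,y)+4\delta r\le d(x,y)+2d(u,x)+4\delta r\le d(x,y)+6\delta r,
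\]
and $6\delta r\le\epsilon\cdot d(x,y)$.
\end{proof}

\begin{lemma}\label{lem:count}
At most $mL+1$ forests are created, where $m=\lambda^{\lceil\log(112/\delta^2)\rceil}$ and $L=\lceil\log(8/\delta)\rceil$.
\end{lemma}
\begin{proof}
Suppose that a step $(u,r)$ can use none of the existing forests $F_1,\dots,F_t$. We show that $t\le mL$. Each $F_j$ has a component $C_j$ that meets $B(u,3r)$ and has diameter greater than $\delta r$. Let $(u_j,r_j)$ be the last step so far that added an edge of $C_j$. These $t$ steps are distinct, since they used different forests, and $r_j\le r$ by the order of the scan. By Claim~\ref{claim:star}(a), all of $C_j$ is within distance $4r_j$ of $u_j$ in $F_j$. Thus $\delta r<\diam(C_j)\le 8r_j$ and $d(u,u_j)\le3r+4r_j$, so
\begin{equation}\label{eq:near}
\delta r/8<r_j\le r\qquad\mbox{and}\qquad u_j\in B(u,7r).
\end{equation}

By repeated use of the doubling property, cover $B(u,7r)$ with $m$ balls of radius $\delta^2r/16$. Also cover $(\delta r/8,r]$ with $L$ intervals of the form $(s,2s]$. If $t>mL$, then two of the steps, say $(u_i,r_i)$ and a later one $(u_j,r_j)$, share both a ball and an interval. For these,
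\[
d(u_i,u_j)\le\delta^2r/8<\delta r_i\qquad\mbox{and}\qquad r_i\le r_j\le2r_i.
\]
By Claim~\ref{claim:star}(b), the pair that caused the later step was served right after the earlier one. It would therefore have been skipped, a contradiction.
\end{proof}

When the scan ends, every pair is served, by Claim~\ref{claim:star}(b). Complete each forest to a tree on $X$ arbitrarily. There are fewer than $n^2$ pairs and each creates at most one forest, so the running time is polynomial in $n$. As $mL+1=\lambda^{O(\log(2/\epsilon))}$, we obtain the theorem of \cite{BFN19}.

\begin{theorem}\label{thm:main}
Given a finite metric $(X,d)$ with doubling constant $\lambda$ and a parameter $0<\epsilon<1$, the greedy algorithm computes in polynomial time a tree cover of $X$ with distortion $1+\epsilon$, size $\lambda^{O(\log(2/\epsilon))}$, and no Steiner points.
\end{theorem}

\section{Tree Covers with the Optimal Exponent}\label{sec:sharp}

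For constant $\lambda$, Lemma~\ref{lem:count} gives $O(\epsilon^{-2\log\lambda}\log(2/\epsilon))$ trees. The factor 2 in the exponent arises because stars of different scales compete for the same forests. To remove it, keep $L+1$ separate lists, and let a step $(u,r)$ choose from, or append to, only the list numbered $\lfloor\log r\rfloor \bmod (L+1)$.

\begin{theorem}\label{thm:sharp}
With this rule, the cover of Theorem~\ref{thm:main} has size $O(\lambda^9\cdot\epsilon^{-\log\lambda}\cdot\log(2/\epsilon))$.
\end{theorem}
\begin{proof}
Claim~\ref{claim:star} is unaffected. Suppose that a step $(u,r)$ can use none of the $t$ forests in its list, and define the steps $(u_j,r_j)$ as in Lemma~\ref{lem:count}. By \eqref{eq:near}, the integers $\lfloor\log r_j\rfloor$ and $\lfloor\log r\rfloor$ differ by at most $L$. They are congruent modulo $L+1$, hence equal, so every $r_j$ lies in $(r/2,r]$. By Claim~\ref{claim:star}(b), as before, the points $u_j$ are more than $\delta r/2$ apart. Covering $B(u,7r)$ with balls of radius $\delta r/4$ shows that
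\[
t\le\lambda^{\lceil\log(28/\delta)\rceil}\le\lambda^9\cdot\epsilon^{-\log\lambda}.
\]
So each of the $L+1$ lists ends with at most $\lambda^9\cdot\epsilon^{-\log\lambda}+1$ forests.
\end{proof}

La et al.\ \cite{LLS26} show that for every constant integer $\log\lambda\ge1$ and all large $n$, some $n$-point metric with doubling constant $\lambda$ requires $\Omega(n\cdot\epsilon^{-\log\lambda})$ edges in any graph on its points that preserves distances up to $1+\epsilon$. The union of the trees in a cover without Steiner points is such a graph. For these covers, Theorem~\ref{thm:sharp} is therefore tight up to the logarithmic factor.

\section{Open Problems}\label{sec:open}

We do not know the answers to the following questions.
\begin{enumerate}
\item Suppose the algorithm of Section~\ref{sec:greedy} always takes the first usable forest. Does it then meet the bound of Theorem~\ref{thm:sharp}, for constant $\lambda$, with a single list?
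\item Our trees may have large degree and large weight. Is there an equally short greedy proof for the constant-degree covers of \cite{LLS26}, or for the light covers of \cite{CCLST25}?
\end{enumerate}

\end{document}
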